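\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,a4wide}

\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\la}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\hx}{\hat x}
\newcommand{\hf}{\hat f}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hX}{\hat X}
\newcommand{\sep}{\medskip\begin{center}$\diamond$\end{center}\medskip}
\DeclareMathOperator{\area}{Area}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\title[Maps with small topological degree: a short proof]{Hyperbolicity, entropy and product structure for maps with small topological degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diller, Dujardin and Guedj proved that the equilibrium measure of a rational map with small topological degree on a projective surface is hyperbolic, has maximal entropy, and has local product structure in the natural extension. We give a short proof of this theorem under the same hypotheses, in particular with no integrability condition. The proof takes place in a single bidisk. Unstable disks are constructed together with their histories, and the product structure follows from a maximality argument.
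\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a dominant rational self-map of a complex projective surface $X$, whose topological degree $\la_2$ is smaller than its first dynamical degree $\la_1$. Under mild hypotheses, Diller, Dujardin and Guedj constructed a canonical invariant measure for $f$ \cite{DDG1,DDG2}, and then determined its main ergodic properties \cite{DDG3}. The purpose of this article is to give a much shorter proof of the main theorem of \cite{DDG3}.

We first describe the setting. Suppose that $f$ is algebraically stable, that is, $(f^n)^*=(f^*)^n$ on $H^{1,1}(X)$. Then the normalized pull-backs and push-forwards of a K\"ahler form $\omega$ converge to positive closed currents $T^+$ and $T^-$, whose classes have intersection number $1$. The first is laminar and the second is woven \cite{DDG1}. The measure is provided by the following result, whose terms are explained in \S\ref{ss:hyp}.

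\begin{theo}[\cite{DDG2}]\label{A}
If moreover $f$ has finite dynamical energy, then $\mu=T^+\wedge T^-$ is well defined and is an invariant mixing probability measure, and the intersection of $T^+$ and $T^-$ is geometric.
\end{theo}

Here is the theorem that we prove.

\begin{theo}[{\cite[Theorem B]{DDG3}}]\label{B}
Let $f$ be a rational self-map of a projective surface with $\la_2<\la_1$, for which the conclusions of Theorem \ref{A} hold.
\begin{enumerate}[i.]
\item At $\mu$-almost every point there is a tangent vector $e^s\neq0$ with
$$\limsup_{n\to\infty}\frac1n\log|df^n(e^s)|\le-\frac12\log\frac{\la_1}{\la_2}.$$
\item At $\mu$-almost every point there is a tangent vector $e^u$ such that, for some set $\N'\subset\N$ of density $1$,
$$\liminf_{\N'\ni n\to\infty}\frac1n\log|df^n(e^u)|\ge\frac12\log\la_1.$$
\item $h_\mu(f)=h_{\rm top}(f)=\log\la_1$.
\item The natural extension $\hmu$ of $\mu$ has local product structure.
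\end{enumerate}
\end{theo}

As in \cite[\S8]{DDG3}, item \emph{iv.} means that almost all of the natural extension is covered by product sets of positive measure, on which $\hmu$ is a product measure, and whose two families of fibers are exponentially contracted in the future and in the past respectively. The logarithm of the distance to the critical and indeterminacy sets is not assumed to be integrable, so Pesin theory is not available.

\sep

For invertible maps, Theorem \ref{B} goes back to Bedford, Lyubich and Smillie \cite{BLS}, Cantat \cite{Ca} and Dujardin \cite{Du2}. Under integrability conditions there are other approaches to the exponents \cite{dT2} and to the entropy \cite{DV}. With such a condition, saddle points equidistribute towards $\mu$ \cite[Theorem C]{DDG3}, and Luo and Zhou \cite{LZ} have recently proved a uniqueness theorem by symbolic coding. We do not address these two further questions.

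To our knowledge, the only previous proof of Theorem \ref{B} in full is that of \cite{DDG3}. It selects distinguished inverse branches, builds an intermediate dynamical system (the tautological extension) in which the disks of $T^-$ become disjoint, and identifies the natural extensions of the two systems. The product structure is obtained in the intermediate system, from analytic continuation theorems for laminar \cite{Du1} and woven currents, and is then lifted by an approximation argument. None of these steps is needed here, and no result of \cite{DDG3} is used. Two arguments replace them: the construction of a measure on disks \emph{with histories} (Proposition \ref{p:unstable}), and a maximality argument (Theorem \ref{t:product}).

Several other ingredients are borrowed. Counting areas to find contracting inverse branches is the method of Lyubich \cite{Ly} and Briend--Duval \cite{BD}. It was adapted to geometric currents in \cite{Du2}, and to iterated lines in \cite{dT1} and \cite[\S5]{DDG3}. Bounding derivatives by integrating $(f^n)^*\omega$ against a Green current is done in \cite{Du3}. Lemma \ref{l:marginals} is a variant of \cite[Lemma 2.1]{DDG3}. Measures on spaces of holomorphic maps appear, for another purpose, in \cite{BBD}, and our use of recurrence is a relative of Hopf's argument. The entropy is computed as in \cite{BLS,Du2,DDG3}, with a partition of the type introduced by Ledrappier and Strelcyn \cite{LS}.

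\sep

Sections \ref{s:geom} and \ref{s:erg} contain preliminaries, and \S\ref{s:outline} is an outline of the proof. Items \emph{i.} and \emph{ii.} are proved in \S\ref{s:neg} and \S\ref{s:pos}. A Markov property is established in \S\ref{s:markov}. It leads to \emph{iv.} in \S\ref{s:product} and to \emph{iii.} in \S\ref{s:entropy}.

\section{Preliminaries on geometric currents}\label{s:geom}

We write $\la=\la_1$, we let $\D$ be the unit disk, and we normalize $dd^c\log|z|=\delta_0$. If $\f$ is a non-constant holomorphic map from a Riemann surface to $X$, then $f\circ\f$ is always extended holomorphically across the points that $\f$ sends to the indeterminacy set $I^+$.

\subsection{The hypotheses}\label{ss:hyp}
The following properties of the currents come from \cite{DDG1}. We have $f^*T^+=\la T^+$, and the Lelong numbers of $T^+$ vanish outside a countable set. We can write $T^+=\omega^++dd^cG^+$, where $\omega^+$ is a positive closed current with bounded potentials. For a generic hyperplane section $L$, fixed from now on, there is $c>0$ such that
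\begin{equation}\label{e:L}
c\la^{-k}[f^k(L)]\longrightarrow T^-.
\end{equation}
By genericity $L$ is smooth and each $f^k$ is injective on $L$ outside a finite set. Thus $f^k:L\to f^k(L)$ is the normalization of $f^k(L)$.

\medskip\noindent{\bf The wedge product.} In \cite[\S1]{DDG2} the product $T^+\wedge T^-$ is defined in two situations: when $G^+$ is integrable for the trace measure of $T^-$, and when the energy is finite. In the second case $\mu(\{G^+=-\infty\})=0$. In both cases
\begin{equation}\label{e:wedge}
T_j^+\wedge T^-\longrightarrow\mu,\qquad\text{where }T_j^+=\omega^++dd^c\max(G^+,-j).
\end{equation}

\noindent{\bf Geometric intersection.} The surface is cut into cubes by means of two projections to $\mathbf P^1$. In a cube $Q$, keep the components of $f^k(L)\cap Q$ that come from graphs of small area over one of the projections, and give each of them the weight $c\la^{-k}$. Along a subsequence, these counting measures converge to a measure $m_Q$ on the space of analytic chains of $Q$, and $T_Q^-=\int[U]\,dm_Q(U)\le T^-$. The chains in the support of $m_Q$ are limits of pieces of graphs, so they are smooth and have multiplicity one. The curves $f^{-k}(L)$ similarly yield a current $T^+_Q\le T^+$ which is uniformly laminar, that is, locally an integral of pairwise disjoint disks.

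The measure $T_Q^+\,\dot\wedge\,T_Q^-$ is obtained by averaging the Dirac masses at the isolated intersection points of the curves of the two families. To say that the intersection is \emph{geometric} means that $\sum_QT_Q^+\,\dot\wedge\,T_Q^-$ increases to $\mu$ as the subdivision is refined. We shall only use that $0\ne T_Q^+\,\dot\wedge\,T_Q^-\le\mu$ for one cube $Q$.

\subsection{Slices}
Let $\f$ be a holomorphic map from a connected Riemann surface to $X$. We call $\f$ \emph{polar} if $G^+\circ\f\equiv-\infty$, and we then put $\sigma_\f=0$. Otherwise $\f^*T^+$ is the Radon measure given locally by $dd^c(v\circ\f)$, where $v$ is a potential of $T^+$, and we let $\sigma_\f$ be its non-atomic part. For non-constant holomorphic maps $\f$ and $\theta$,
\begin{equation}\label{e:slice}
\sigma_{\f\circ\theta}=\theta^*\sigma_\f\qquad\text{and}\qquad\sigma_{f\circ\f}=\la\,\sigma_\f.
\end{equation}
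The second identity follows from $f^*T^+=\la T^+$, because $\f^{-1}(I^+)$ is discrete.

\begin{lem}\label{l:dom}
Let $m$ be a finite measure on the space of holomorphic maps $\D\to X$. If $\int\f_*[\D]\,dm(\f)\le T^-$, then $\int\f_*\sigma_\f\,dm(\f)\le\mu$.
\end{lem}

\begin{proof}
Let $\chi\ge0$ be a test function supported in a small ball. There $T_j^+=dd^cv$ with $v$ bounded, and we choose smooth plurisubharmonic functions $v_i$ decreasing to $v$. By assumption
$$\int\Big(\int_\D(\chi\circ\f)\,dd^c(v_i\circ\f)\Big)dm(\f)\le\int\chi\,dd^cv_i\wedge T^-.$$
Let $i\to\infty$. Since $dd^c(v_i\circ\f)\to\f^*T_j^+$ weakly, Fatou's lemma gives $\int\f_*\f^*T_j^+\,dm\le T_j^+\wedge T^-$. For non-polar $\f$ we have $\f^*T_j^+\to\f^*T^+\ge\sigma_\f$ as $j\to\infty$. We conclude by \eqref{e:wedge} and Fatou's lemma again.
\end{proof}

\subsection{A bidisk}
Consider coordinates $(z,w)$ defined near the closure of $2\D\times2\D$, and put $\Omega=\D\times\D$. A \emph{horizontal graph} is a map $z\mapsto(z,h(z))$, or its image, where $h$ is holomorphic on $2\D$ and $|h|\le1/4$. Horizontal graphs form a compact space. \emph{Vertical graphs} are defined symmetrically. By Rouch\'e's theorem a horizontal and a vertical graph meet exactly once, transversally, at a point where $|z|,|w|\le1/4$.

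Let $S_s=\{z=q_s(w)\}$, $s\in A$, be a Borel family of disjoint vertical graphs. For a measure $a$ on $A$, put $R_a=\int[S_s]\,da(s)$. Given a horizontal graph $\f$, we identify $s$ with the parameter at which $\f$ meets $S_s$, so that $a$ becomes a measure on $\D$. If $R_a\le T^+$ in $\Omega$, then $a$ has no atoms, by the property of Lelong numbers recalled above, and
\begin{equation}\label{e:lower}
\sigma_\f\ge a\quad\text{for every non-polar horizontal graph }\f.
\end{equation}
Indeed, a potential of $T^+$ in $\Omega$ is the sum of $\int\log|z-q_s(w)|\,da(s)$ and a plurisubharmonic function.

\begin{pro}\label{p:box}
There are coordinates as above with the following properties.
\begin{enumerate}[i.]
\item There is a family $(S_s)_{s\in A}$ of disjoint vertical graphs, and a measure $a\ne0$ on $A$, with $R_a\le T^+$ in $2\D\times2\D$.
\item For $k$ in an infinite set, $f^k(L)$ contains a finite set $\mathcal F_k$ of horizontal graphs, and $c\la^{-k}\sum_{U\in\mathcal F_k}\delta_U$ converges to a measure $b_0\neq0$.
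\item The image $\nu_0$ of $a\otimes b_0$ under $(s,U)\mapsto S_s\cap U$ satisfies $\nu_0\le\mu$, and $b_0$-almost every graph is non-polar.
\end{enumerate}
\end{pro}

\begin{proof}
Since $T_Q^+\,\dot\wedge\,T_Q^-\ne0$, some disk $S$ in the support of the transverse measure of $T_Q^+$ has an isolated intersection with some chain $U$ in the support of $m_Q$. If this intersection is a tangency, every disk that is close to $S$ and disjoint from it meets $U$ transversally nearby \cite[Lemma 6.4]{BLS}. The transverse measure has no atoms, so its support contains such disks. We may therefore assume that the intersection is transverse, and choose coordinates around it in which $S=\{z=0\}$ and $U=\{w=0\}$.

The disks of $T^+_Q$ close to $S$ give \emph{i}. Every chain in a small neighborhood $\mathcal N$ of $U$ meets the bidisk along one horizontal graph. Choosing $\mathcal N$ with $m_Q(\partial\mathcal N)=0$ and restricting the counting measures to $\mathcal N$, we get \emph{ii}. Moreover $\nu_0\le T_Q^+\,\dot\wedge\,T_Q^-\le\mu$. Almost every graph is non-polar by Fubini's theorem: either $G^+$ is integrable for the trace measure of $T^-$, or $\nu_0(\{G^+=-\infty\})=0$.
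\end{proof}

\begin{lem}\label{l:curves}
The measure $\mu$ gives no mass to algebraic curves.
\end{lem}

\begin{proof}
The measure $\nu_0\le\mu$ has no atoms, so $\mu$ is not carried by a finite set. Being ergodic, $\mu$ has no atoms. Suppose that it charges a curve. By ergodicity it is then carried by the countably many preimages of this curve, so $\nu_0$ charges some irreducible curve $C$. Some non-polar horizontal graph meets $C$ in an uncountable set, and thus lies in $C$. If $\iota:\tilde C\to X$ is the normalization of $C$, the finite measure $\sigma_\iota$ is therefore non-zero, by \eqref{e:lower}.

As $\mu$ is invariant and has no atoms, no iterate of $f$ contracts $C$, and by recurrence $f^n(C)=C$ for some $n\geq1$. The induced map $\tau$ of $\tilde C$ satisfies $\tau^*\sigma_\iota=\la^n\sigma_\iota$ by \eqref{e:slice}, so $\deg\tau=\la_1^n$. But $\deg\tau\le\la_2^n$, because a point has at most $\la_2^n$ isolated preimages under $f^n$. This is a contradiction.
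\end{proof}

Let $Z$ be the smallest set that contains $I^+$ and the critical set and is stable under total images and preimages by $f$. It is a countable union of points and algebraic curves, so $\mu(Z)=0$. The map $f$ sends $X\setminus Z$ to itself and is a local biholomorphism at each point of this set. A graph that is not contained in $Z$ meets $Z$ in a countable set. Since $\nu_0(Z)=0$, this is the case for $b_0$-almost every horizontal graph and, after removing a null set from $A$, for every $S_s$.

Finally we recall the mean value inequality \cite[Lemma 4.3.1]{MS}. There are $\varepsilon_0,C_0>0$ such that, for every holomorphic map $\f:2\D\to X$,
\begin{equation}\label{e:mean}
\area(\f):=\int_{2\D}\f^*\omega<\varepsilon_0\quad\Longrightarrow\quad\sup_\D|\f'|^2\le C_0\area(\f).
\end{equation}

\section{Preliminaries on ergodic theory}\label{s:erg}

\subsection{The natural extension}
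Let $\hX$ be the space of orbits $\hx=(x_n)_{n\in\Z}$ in $X\setminus Z$, with the distance $\sum_{j\ge0}2^{-j}d(x_{-j},y_{-j})$. Let $\hf$ be the shift and $\pi_n(\hx)=x_n$. The measure $\hmu$ is characterized by $(\pi_n)_*\hmu=\mu$ for all $n$. It is mixing and has the same entropy as $\mu$. Along $\hx$, the isomorphism $df^n:T_{x_0}X\to T_{x_n}X$ is defined for every $n\in\Z$.

\begin{lem}\label{l:marginals}
If a measure $\nu$ on $\hX$ satisfies $(\pi_{-n})_*\nu\le\mu$ for all large $n$, then $\nu\le\hmu$.
\end{lem}

\begin{proof}
The inequality holds on the sets $\pi_{-n}^{-1}(E)$. These form an algebra that generates the Borel $\sigma$-algebra, and the monotone class theorem applies.
\end{proof}

\begin{lem}\label{l:monotone}
Let $\rho$ be a measurable function on a set $E\subset\hX$. If for all large $n$ we have $\rho\circ\hf^n\ge\rho$ almost everywhere on $E\cap\hf^{-n}E$, then $\rho$ is almost everywhere constant.
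\end{lem}

\begin{proof}
Otherwise $\{\rho>t\}$ and $\{\rho\le t\}$ both have positive measure for some $t$. By ergodicity almost every point of the first set visits the second at arbitrarily large times, which contradicts the assumption.
\end{proof}

\subsection{Partitions and measures}\label{ss:part}
Let $g$ be an ergodic automorphism of a Lebesgue space $(Y,m)$, and let $\eta$ be a measurable partition such that $g^{-1}\eta$ refines $\eta$. Denote the conditional measures by $m_{\eta(y)}$, and put $J_k(y)=-\log m_{\eta(y)}\big((g^{-k}\eta)(y)\big)$. Then $J_k=\sum_{j<k}J_1\circ g^j$ and $\int J_1\,dm=H(g^{-1}\eta\,|\,\eta)\le h_m(g)$ \cite{Ro}. By Birkhoff's theorem,
\begin{equation}\label{e:rokhlin}
\lim_{k\to\infty}J_k/k\le h_m(g)\quad\text{almost everywhere.}
\end{equation}

If $\Phi$ is a Borel map with countable fibers and $m$ is a measure on its target, we write $\Phi^*m=\int\sum_{y\in\Phi^{-1}(x)}\delta_y\,dm(x)$. The measurability of the objects below follows from the theorems of Lusin--Souslin and Lusin--Novikov on Borel maps with countable fibers \cite[\S\S15, 18]{K}, and we do not comment on it further.

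We also use the following remark. A non-empty family of measures with bounded masses, stable under increasing limits and under taking the maximum of two measures, has a largest element. It is the limit of an increasing sequence whose masses tend to the supremum.

\section{Outline of the proof of Theorem \ref{B}}\label{s:outline}

We work in the bidisk of Proposition \ref{p:box}, and ergodicity carries the conclusions to the rest of the space. The vertical graphs are contracted because $(f^n)^*\omega$ has small integral against $T^+$.

A horizontal graph in $f^k(L)$ has a natural past, made of disks in the curves $f^{k-n}(L)$. We pass to the limit on the graph and its past at the same time. The $n$-th preimages of the limit disks add up to at most $\la^{-n}T^-$. Slicing by $T^+$, we obtain a measure on $\hX$ whose marginals are at most $\mu$, and which is therefore dominated by $\hmu$. No invariance is required of this family of disks.

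At this stage $\hmu$ dominates a product measure. To get an equality, we make each factor as large as possible. Transporting a factor by the dynamics produces a competitor, so maximality forces the corresponding density to be monotone along orbits, and hence constant. This also identifies the conditional measures on unstable disks, from which the entropy follows.

\section{The negative exponent}\label{s:neg}

Let $\psi_s(w)=(q_s(w),w)$ be the parametrization of $S_s$.

\begin{pro}\label{p:stable}
After replacing $A$ by a subset of positive measure, there are $C$ and $n_0$ such that
$$\sup_\D|(f^n\circ\psi_s)'|\le Cn(\la_2/\la_1)^{n/2}\quad\text{for all }s\in A\text{ and }n\ge n_0.$$
\end{pro}

\begin{proof}
Let $Y_n\supset X\setminus Z$ be the Zariski open set of points $x$ such that $f$ is a local biholomorphism at $x,\dots,f^{n-1}(x)$. On $Y_n$ we have $(f^n)^*T^+=\la^nT^+$, and $f^n$ is at most $\la_2^n$-to-one. Hence
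$$\int_A\area(f^n\circ\psi_s)\,da(s)\le\int_{Y_n}T^+\wedge(f^n)^*\omega=\la^{-n}\int_{Y_n}(f^n)^*(T^+\wedge\omega)\le\Big(\frac{\la_2}{\la_1}\Big)^n\int_XT^+\wedge\omega.$$
The function $\sum_{n\ge1}n^{-2}(\la_1/\la_2)^n\area(f^n\circ\psi_s)$ of $s$ is thus integrable. It is bounded on a set of positive measure, and \eqref{e:mean} gives the result.
\end{proof}

From now on $S_s$ denotes $\psi_s(\D)$. Let $\Lambda^s$ be the set of $\hx\in\hX$ such that $x_0$ lies on one of these disks. Since $\nu_0\le\mu$, it has positive measure.

\begin{proof}[Proof of item {\rm i.} of Theorem \ref{B}]
For $\hx\in\Lambda^s$, the tangent vector at $x_0$ to the disk through this point satisfies the required inequality. By ergodicity, almost every orbit enters $\Lambda^s$ at some time $k\ge0$, and we pull this vector back by $df^k$.
\end{proof}

\section{Disks with histories and the positive exponent}\label{s:pos}

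A \emph{disk with history} is a sequence $u=(\f_u^n)_{n\in\Z}$ of holomorphic maps $\D\to X$ such that $\f_u^{n+1}=f\circ\f_u^n$, where $\f_u^0$ is the restriction to $\D$ of a non-polar horizontal graph not contained in $Z$. For $z$ outside a countable set, $\hat\f_u(z)=(\f_u^n(z))_{n\in\Z}$ is a point of $\hX$. We write $\sigma_u$ for the finite measure $\sigma_{\f_u^0}$ on $\D$. To a measure $b$ on a set of disks with history we associate the measure
$$\nu_b=\int(\hat\f_u)_*\sigma_u\,db(u)\quad\text{on }\hX.$$

\begin{pro}\label{p:unstable}
There is a Borel set $B$ of disks with history, and a finite measure $b\ne0$ on $B$, such that $\nu_b\le\hmu$ and, for some $C$ and $n_0$,
\begin{equation}\label{e:back}
\sup_\D|(\f_u^{-n})'|\le Cn\la^{-n/2}\quad\text{for all }u\in B\text{ and }n\ge n_0.
\end{equation}
\end{pro}

\begin{proof}
Each graph $\f^0\in\mathcal F_k$ lifts to the normalization of $f^k(L)$. That is, $\f^0=f^k\circ\iota$ for an injective map $\iota:2\D\to L$. Distinct graphs have disjoint lifts, since otherwise they would agree on an open set. Setting $\f^{-n}=f^{k-n}\circ\iota$ for $0\le n\le k$, we therefore have
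\begin{equation}\label{e:sum}
\sum_{\mathcal F_k}(\f^{-n})_*[2\D]\le[f^{k-n}(L)].
\end{equation}
By \eqref{e:L} the right-hand side has mass $O(\la^{k-n})$, so
$$\sum_{\mathcal F_k}\sum_{n=1}^kn^{-2}\la^n\area(\f^{-n})=O(\la^k)=O(\#\mathcal F_k).$$
Thus the inner sum is bounded, independently of $k$, for at least half of the graphs in $\mathcal F_k$. We keep only these. By \eqref{e:mean} they satisfy \eqref{e:back} for $n_0\le n\le k$, with $C$ and $n_0$ independent of $k$. For $n>k$ we let $\f^{-n}$ be any constant map.

Consider the space of sequences $(\f^0,\f^{-n_0},\f^{-n_0-1},\dots)$, where $\f^0$ is a horizontal graph and the $\f^{-n}:\D\to X$ are holomorphic maps satisfying \eqref{e:back}. It is compact and metrizable for locally uniform convergence of each term. Give the weight $c\la^{-k}$ to each of the sequences that we have kept, and let $b$ be a cluster value of the resulting measures as $k\to\infty$. Then $b\ne0$, and its projection to the first term is at most $b_0$. So $\f^0$ is almost surely non-polar and not contained in $Z$.

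For $b$-almost every sequence and any two of its indices $-n<-m$, the map $(\f^{-n},\f^{-m})$ takes its values in the graph of $f^{n-m}$. Indeed this is a closed condition, and it is satisfied before the limit as soon as $k\ge n$. At the points where $\f^0\notin Z$, it says that $\f^{-n}\notin Z$ and $f^{n-m}\circ\f^{-n}=\f^{-m}$. Filling in the other indices by applying $f$, we can thus regard $b$ as a measure on a set $B$ of disks with history.

Now fix $n\ge n_0$, multiply \eqref{e:sum} by $c\la^{n-k}$, and let $k\to\infty$. By \eqref{e:L},
$$\la^n\int(\f_u^{-n})_*[\D]\,db(u)\le T^-.$$
By \eqref{e:slice} and Lemma \ref{l:dom}, it follows that
$$(\pi_{-n})_*\nu_b=\int(\f_u^{-n})_*\sigma_u\,db(u)=\la^n\int(\f_u^{-n})_*\sigma_{\f_u^{-n}}\,db(u)\le\mu.$$
Lemma \ref{l:marginals} gives $\nu_b\le\hmu$.
\end{proof}

Let $\Lambda^u$ be the set of points of $\hX$ of the form $\hat\f_u(z)$ with $u\in B$. It has positive measure, because $\nu_b\neq0$ by \eqref{e:lower}. Fix an invariant Borel set $\hX_1$ of full measure whose points visit both $\Lambda^s$ and $\Lambda^u$ infinitely often, in the future and in the past. Define two $df$-invariant families of subspaces of $T_{x_0}X$ by
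$$E^s(\hx)=\{v:\ |df^n(v)|\to0\},\qquad E^u(\hx)=\{v:\ |df^{-n}(v)|\to0\}\qquad(n\to+\infty).$$

\begin{lem}\label{l:lines}
For $\hx\in\hX_1$, both $E^s(\hx)$ and $E^u(\hx)$ are lines.
\end{lem}

\begin{proof}
They are non-zero since the orbit meets $\Lambda^s$ and $\Lambda^u$. If $E^u(\hx)=T_{x_0}X$, then for all large $n$ the map $df^n$ expands every vector at $x_{-n}$. By Proposition \ref{p:stable} this is false when $n$ is large and $\hf^{-n}\hx\in\Lambda^s$. The argument for $E^s$ is symmetric and uses \eqref{e:back}.
\end{proof}

\begin{proof}[Proof of item {\rm ii.} of Theorem \ref{B}]
For $\hx\in\hX_1$ put
$$K(\hx)=\sup_{n\ge1}\,n^{-1}\la^{n/2}\,\big\|df^{-n}|_{E^u(\hx)}\big\|.$$
This is finite on $\Lambda^u$ by \eqref{e:back} and Lemma \ref{l:lines}. Its finiteness is an invariant property, so it is finite on $\hX_1$. By Birkhoff's theorem, applied to the sets $\{K\le M\}$, the set $\N'=\{n:\ K(\hf^n\hx)\le n\}$ has density $1$ for almost every $\hx$. If $e^u$ is a unit vector in $E^u(\hx)$, then $df^n(e^u)\in E^u(\hf^n\hx)$. Hence $|df^n(e^u)|\ge n^{-2}\la^{n/2}$ for $n\in\N'$. Finally, a set of full $\hmu$-measure projects onto a set of full $\mu$-measure.
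\end{proof}

\section{The Markov property}\label{s:markov}

An \emph{unstable disk at} $\hx$ is a sequence $(\gamma^n)_{n\le0}$ of holomorphic maps from a pointed disk $(\Delta,t_0)$ to $X$ such that $\gamma^n(t_0)=x_n$, $\gamma^{n+1}=f\circ\gamma^n$, the map $\gamma^0$ is an immersion at $t_0$, and the diameter of $\gamma^n(\Delta)$ tends to $0$. \emph{Stable disks} are defined in the same way with $n\ge0$.

\begin{lem}\label{l:unique}
Two unstable (resp. stable) disks at a point $\hx\in\hX_1$ have the same germs, up to a change of parameter.
\end{lem}

\begin{proof}
Near $t_0$ we have $\gamma^n=f^n\circ\gamma^0$, where for $n<0$ we use the local inverse branch along $\hx$. So it suffices to compare the maps $\gamma_1^0$ and $\gamma_2^0$ of the two disks. By Cauchy's estimates both are tangent to the line $E=E^u(\hx)$ (resp. $E^s(\hx)$). Take a chart centered at $x_0$ whose first axis is $E$. After shrinking and reparametrizing, $\gamma_i^0(t)=(t,h_i(t))$ on a common disk centered at $0$.

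If $h_1\ne h_2$, then $\gamma_1^0-\gamma_2^0=t^kv+O(t^{k+1})$ for some $k\ge1$ and some $v\notin E$. For large $|n|$, the maps $\gamma^n_1$ and $\gamma^n_2$ take their values in one chart of a fixed finite atlas, and there
$$\gamma_1^n-\gamma_2^n=t^k\,df^n(v)+O(t^{k+1}).$$
The left-hand side tends to $0$ uniformly on a fixed disk. Cauchy's estimates give $df^n(v)\to0$, that is, $v\in E$. This is a contradiction.
\end{proof}

Since $\nu_b\le\hmu$, we may remove a null set from $B$ and assume that, for every $u\in B$, the measure $(\hat\f_u)_*\sigma_u$ is carried by the \emph{plaque} $W_u=\hat\f_u(\D)\cap\hX_1$. By Lemma \ref{l:unique} and analytic continuation, the plaques are pairwise disjoint. We use $z$ as a coordinate on $W_u$, and regard $\sigma_u$ as a measure on $W_u$. Put
$$W(r)=\Big\{\hx\in\bigcup_{u\in B}W_u:\ |z(x_0)|<r\Big\},\qquad W=W(1/2),\qquad P=W\cap\Lambda^s.$$
A point of $P$ is determined by the pair $(s,u)$ such that $x_0\in S_s$ and $\hx\in W_u$. This identifies $P$ with a subset of $A\times B$. By \eqref{e:lower}, this subset contains $a$-almost all of $A\times\{u\}$ for every $u$.

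Choose $N$ so that, for $n\ge N$, the bounds of Propositions \ref{p:stable} and \ref{p:unstable} hold, and all the sets $f^n(S_s)$ and $\f_u^{-n}(\D)$ have diameter smaller than the distance from $\{|z|,|w|\le1/2\}$ to $X\setminus\Omega$.

\begin{pro}\label{p:markov}
Let $n\ge N$.
\begin{enumerate}[i.]
\item If $\hx\in W\cap W_u$ and $\hf^n\hx\in W_{u'}$, then there is a holomorphic map $\theta:\D\to\D$ with
\begin{equation}\label{e:markov}
\f_{u'}^{j-n}=\f_u^j\circ\theta\quad\text{for all }j\in\Z.
\end{equation}
\item If $\hx=(s,u)$ and $\hf^n\hx=(s',u')$ both belong to $P$, then $f^n(S_s)\subset S_{s'}$.
\end{enumerate}
\end{pro}

\begin{proof}
The set $\f_{u'}^{-n}(\D)$ contains $x_0$, so it lies in $\Omega$, and we can put $\theta=z\circ\f_{u'}^{-n}$. The sequences $(\f_{u'}^{j-n})_{j\le0}$ and $(\f_u^j)_{j\le0}$ are unstable disks at $\hx$. By Lemma \ref{l:unique}, the identity \eqref{e:markov} holds near one point, and hence on all of $\D$. Likewise $f^n(S_s)\subset\Omega$, and $f^n\circ\psi_s$ and $\psi_{s'}$ generate stable disks at $\hf^n\hx$. So $z-q_{s'}(w)$ vanishes identically on $f^n(S_s)$.
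\end{proof}

Whenever \eqref{e:markov} holds, $\theta$ is injective because $\f_{u'}^0=\f_u^n\circ\theta$ is. Moreover $\hf^{-n}W_{u'}\subset W_u$, and \eqref{e:slice} gives
\begin{equation}\label{e:scale}
(\hf^n_*\sigma_u)|_{W_{u'}}=\la^{-n}\sigma_{u'}.
\end{equation}

\section{Product structure}\label{s:product}

\begin{thm}\label{t:product}
There are non-zero measures $a$ on $A$ and $b$ on $B$ such that $\hmu=\nu_b$ on $W$ and $\hmu=a\otimes b$ on $P$.
\end{thm}

In particular, the conditional measures of $\hmu|_W$ on the plaques are the normalized slices of $T^+$.

\begin{proof}
{\bf Step 1: the measure $b$.} Consider the measures $b'$ on $B$ such that $\nu_{b'}\le\hmu$. Their masses are bounded, by \eqref{e:lower}. The maximum of two of them is equal to the first on some Borel set and to the second on its complement. As the plaques are disjoint, it belongs to the family. By \S\ref{ss:part} there is a largest such measure, which we now call $b$. It is non-zero by Proposition \ref{p:unstable}. Let $\beta=d\nu_b/d\hmu$.

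Fix $n\ge N$, and let $B_n$ be the set of $u'\in B$ for which \eqref{e:markov} holds with some $u\in B$ and some $\theta$. This $u$ is unique, and we denote it by $\Phi_n(u')$. Distinct elements of $\Phi_n^{-1}(u)$ give disjoint open sets $\theta(\D)$, so $\Phi_n$ has countable fibers. Put $b_n=\la^{-n}\Phi_n^*b$. By \eqref{e:scale},
$$\nu_{b_n}=(\hf^n_*\nu_b)|_{V_n},\qquad\text{where }V_n=\bigcup_{u'\in B_n}W_{u'}.$$
Since $\hmu$ is invariant, $\nu_{b_n}\le\hmu$. So $b_n\le b$ by maximality, which gives $\beta\circ\hf^{-n}\le\beta$ almost everywhere on $V_n$.

By Proposition \ref{p:markov}, $V_n$ contains $W\cap\hf^nW$. Lemma \ref{l:monotone} now shows that $\beta$ is constant on $W$. The constant is positive because $\nu_b(W)>0$. Dividing $b$ by it, we obtain $\hmu=\nu_b$ on $W$.

\medskip\noindent{\bf Step 2: the measure $a$.} Consider the measures $a'$ on $A$ such that $R_{a'}\le T^+$ in $\Omega$. Their masses are bounded. As the disks $S_s$ are disjoint, there is again a largest one, which we now call $a$. By Step 1 and \eqref{e:lower},
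$$\hmu|_P=\int_B\sigma_u|_A\,db(u)\ge a\otimes b.$$
The density of $a\otimes b$ with respect to $\hmu|_P$ is $\alpha(s,u)=(da/d\sigma_u)(s)$.

Fix $n\ge N$, and let $A_n$ be the set of $s\in A$ such that $f^n(S_s)\subset S_{s'}$ for some $s'=\Psi_n(s)$ in $A$. Let $Y_n$ be as in the proof of Proposition \ref{p:stable}. The sets $S_s\cap Y_n$ with $\Psi_n(s)=s'$ are disjoint open subsets of the smooth curve $f^{-n}(S_{s'})\cap Y_n$. So $\Psi_n$ has countable fibers, and the measure $a_n=\la^{-n}\Psi_n^*a$ satisfies
$$R_{a_n}\le\la^{-n}(f^n)^*R_a\le\la^{-n}(f^n)^*T^+=T^+$$
on the open set $\Omega\cap Y_n\cap f^{-n}(\Omega)$. This set carries $R_{a_n}$, so $R_{a_n}\le T^+$ in $\Omega$. By maximality $a_n\le a$.

Let $u'\in B_n$ and $u=\Phi_n(u')$, and let $E$ be the set of $s$ such that $(s,u)\in P$ and $\hf^n(s,u)\in P\cap W_{u'}$. By Proposition \ref{p:markov}, we have $E\subset A_n$ and $\hf^n(s,u)=(\Psi_n(s),u')$ for $s\in E$. In particular $\Psi_n$ is injective on $E$. Both $a_n|_E$ and, by \eqref{e:scale}, $\sigma_u|_E$ are obtained by pulling back under this injection and dividing by $\la^n$, the first from $a$ and the second from $\sigma_{u'}$. Therefore
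$$\frac{da}{d\sigma_u}(s)\ge\frac{da_n}{d\sigma_u}(s)=\frac{da}{d\sigma_{u'}}(\Psi_n(s))\quad\text{for $\sigma_u$-almost every }s\in E.$$
Each plaque meets $P\cap\hf^{-n}P$ in a countable union of such sets $E\times\{u\}$. Hence $\alpha\ge\alpha\circ\hf^n$ almost everywhere on $P\cap\hf^{-n}P$. By Lemma \ref{l:monotone}, applied to $-\alpha$, the function $\alpha$ is constant. The constant is positive because $a\otimes b\neq0$. Dividing $a$ by it completes the proof.
\end{proof}

\begin{proof}[Proof of item {\rm iv.} of Theorem \ref{B}]
Up to a null set, $P$ is the product $A\times B$. It has positive measure, and $\hmu|_P$ is a product measure. The fiber $\{s\}\times B$ projects into the stable disk $S_s$, so by Proposition \ref{p:stable} its forward iterates have exponentially small diameter in $\hX$. The fiber $A\times\{u\}$ lies in the unstable plaque $W_u$, so by \eqref{e:back} the same holds for its backward iterates. These properties pass to the sets $\hf^nP$, $n\in\Z$, which cover almost all of $\hX$ by ergodicity.
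\end{proof}

\section{Entropy}\label{s:entropy}

\begin{proof}[Proof of item {\rm iii.} of Theorem \ref{B}]
We have $h_{\rm top}(f)\le\log\max(\la_1,\la_2)$ by the theorem of Gromov and Dinh--Sibony \cite{Gr,DS}. We also have $h_\mu(f)\le h_{\rm top}(f)$, by the variational principle on the closure of the space of orbits \cite{G}. It remains to prove that $g=\hf^N$ has entropy at least $N\log\la$. Note that $g$ is ergodic, since $\hmu$ is mixing.

By \eqref{e:back} there is a summable sequence $(\delta_k)_{k\ge1}$ such that $|z|$ varies by at most $\delta_k$ on any set $\f_u^{-kN}(\D)$ contained in $\Omega$. Put $\Gamma_k(r)=\{x\in\Omega:\ \big||z(x)|-r\big|\le\delta_k\}$. By Fubini's theorem $\int\mu(\Gamma_k(r))\,dr\le2\delta_k$, so we can fix $r\in(1/4,1/2)$ such that
\begin{equation}\label{e:BC}
\sum_k\mu(\Gamma_k(r))<\infty.
\end{equation}
The set $W(r)$ contains $P$, so it has positive measure. Let $\xi$ be the partition of $\hX$ whose atoms are the sets $W_u\cap W(r)$ and the complement of $W(r)$. Put $\eta=\bigvee_{k\ge0}g^k\xi$, so that $g^{-1}\eta$ refines $\eta$.

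We claim that $\eta$ cuts almost every plaque into finitely many pieces. Let $k\ge1$. If $g^{-k}W_u$ misses $W(r)$, then $g^k\xi$ does not cut $W_u$. Otherwise, by Proposition \ref{p:markov}, $g^{-k}W_u$ lies in a single plaque and $\f_u^{-kN}(\D)\subset\Omega$. Then $g^k\xi$ cuts $W_u$ into at most two pieces, and it does cut it only if $\f_u^{-kN}(\D)$ meets $\{|z|=r\}$. In that case $x_{-kN}\in\Gamma_k(r)$ for every $\hx\in W_u$. By \eqref{e:BC} and the Borel--Cantelli lemma, for almost every $\hx$ this happens for only finitely many $k$. This proves the claim.

Together with Theorem \ref{t:product}, the claim shows that for almost every $\hx\in W(r)$, with plaque $W_u$, we have $\sigma_u(\eta(\hx))>0$, and that $\hmu_{\eta(\hx)}$ is the normalized restriction of $\sigma_u$ to $\eta(\hx)$. Suppose that $g^k\hx\in W(r)$ for some $k\ge1$, and let $W_{u'}$ be its plaque. Then $(g^{-k}\eta)(\hx)\subset g^{-k}W_{u'}$. By Proposition \ref{p:markov} and \eqref{e:scale}, the latter set has $\sigma_u$-measure $\la^{-kN}\sigma_{u'}(\D)$. With the notation of \S\ref{ss:part},
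$$J_k(\hx)\ge kN\log\la+\log\sigma_u(\eta(\hx))-\log\sigma_{u'}(\D).$$
By Poincar\'e recurrence, for almost every $\hx\in W(r)$ there are infinitely many such $k$ along which $\sigma_{u'}(\D)$ remains bounded. So $\limsup J_k/k\ge N\log\la$ on a set of positive measure, and \eqref{e:rokhlin} gives $h_{\hmu}(g)\ge N\log\la$.
\end{proof}

\end{document}
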